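\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title[A short proof of persistence and disappearance]{A short proof of the persistence and disappearance of negative eigenvalues in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen, Datchev, and Griffin proved that when an eigenvalue of a radial Schr\"odinger operator in the plane reaches the continuous spectrum, it continues as a resonance if its eigenfunctions are nonradial, and disappears if they are radial. We give an elementary proof of this theorem and of their asymptotics for the resonance. A Wronskian identity reduces the problem to a scalar equation. A sign then settles the radial case, and one contraction mapping settles all the others.
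\end{abstract}

\maketitle

\section{Introduction}

As a potential well in the plane is made shallower, its bound states rise to the edge of the continuous spectrum. What happens next depends on their angular momentum. Christiansen, Datchev, and Griffin \cite{cdg} showed that a nonradial state carries on as a resonance, while a radial one does not. Their proof rests on low energy resolvent expansions.

Here we prove the same result directly from the radial differential equation. With $\ve$ the parameter, $\lambda^2$ the energy, and $\ell$ the angular momentum, small resonances solve the scalar equation \eqref{e:main} below. Taking arguments in that equation gives
\[
\arg\ve\approx\pi\quad\text{if }\ell=0,\qquad\qquad \arg\ve\approx2\arg\lambda\quad\text{if }\ell\ne0.
\]
The first relation excludes $\ve>0$. The second makes the equation a contraction in the variable $\log\lambda$, for either sign of $\ve$.

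\subsection{Persistent and disappearing eigenvalues}

Let $P_\ve=-\Delta+V_\ve$ on $\R^2$, where $\ve$ varies over an open interval $I$ containing $0$. We assume the following throughout.

\begin{as}
The potentials $V_\ve$ are real, radial, and supported in a fixed disk. The map $\ve\mapsto V_\ve$ is smooth from $I$ to $L^\infty(\R^2)$, and its derivative $\dot V_0$ at $\ve=0$ is nonnegative and not identically zero.
\end{as}

A dilation multiplies all resonances by one constant, so we take the disk to be $\{r\le1\}$.

Let $\lambda=0$ or $-\pi/2<\arg\lambda<3\pi/2$, and write $H_\ell$ for the Hankel function $H^{(1)}_\ell$. A solution $u\in H^2_{\rm loc}$ of $(P_\ve-\lambda^2)u=0$ is \emph{outgoing} if, for large $r$, the coefficient of each $e^{i\ell\theta}$ in its Fourier series is a multiple of $H_{|\ell|}(\lambda r)$, or of $r^{-|\ell|}$ when $\lambda=0$. If $u\not\equiv0$, then $u$ is a \emph{resonant state} and $\lambda$ is a \emph{resonance}. The resonance is \emph{in mode} $\ell\ge0$ if it has a resonant state of the form $v(r)e^{i\ell\theta}$, or equivalently $v(r)e^{-i\ell\theta}$. A resonance at $\lambda=0$ is called an \emph{$s$-resonance} in mode $0$, a \emph{$p$-resonance} in mode $1$, and a \emph{zero eigenvalue} in the modes $\ell\ge2$.

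A \emph{family of energy levels} is a continuous choice, for $\ve<0$, of a negative eigenvalue $E_\ve$ of $P_\ve$, with $E_\ve\to0$ as $\ve\uparrow0$. It \emph{persists} if, after shrinking $I$, there are resonances $\lambda_\ve$ of $P_\ve$ and resonant states $u_\ve$, continuous in $\ve\in I$ (the latter in $L^2_{\rm loc}$), such that $\lambda_\ve^2=E_\ve$ for $\ve<0$.

We have made explicit four conventions that are tacit in \cite{cdg}. The common support and the shrinking of $I$ are used in the proofs there. A discontinuous $E_\ve$ could never persist, and if $u_\ve\equiv0$ were allowed then every family would.

The following is \cite[Theorem 1.1]{cdg}.

\begin{thm}\label{t:persist}
Let $E_\ve$ be a family of energy levels. Then one of the following holds.
\begin{enumerate}
\item For all small $\ve<0$, $E_\ve$ has a nonradial eigenfunction. In this case $P_0$ has a $p$-resonance or a zero eigenvalue, and $E_\ve$ persists.
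\item For all small $\ve<0$, every eigenfunction of $E_\ve$ is radial. In this case $P_0$ has an $s$-resonance, and $E_\ve$ does not persist.
\end{enumerate}
Moreover, if $P_0$ has a $p$-resonance or a zero eigenvalue, then a family of the first kind exists. If it has neither, then a fixed neighborhood of $0$ is free of resonances of $P_\ve$ for all small $\ve>0$.
\end{thm}

The basic example is the circular well, $V_\ve=\ve-a^2$ for $r\le1$, with $a>0$. Here $0$ is a resonance of $P_0$ in mode $\ell$ exactly when $J_{\ell-1}(a)=0$. If $J_1(a)=0$, this happens in modes $0$ and $2$ at once, and families of both kinds occur \cite[Section 3.1]{cdg}. For this reason we distinguish the two cases by their eigenfunctions. If one asks only for continuity of $\lambda_\ve$, and not of $u_\ve$, then the last part of the theorem shows that a family persists exactly when $P_0$ has a $p$-resonance or a zero eigenvalue.

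The next result, which is \cite[Theorem 1.2]{cdg}, locates the resonance. In it $\gamma$ is Euler's constant and $W_{-1}$ is a branch of the Lambert function.

\begin{thm}\label{t:asymp}
Let $\ell\ge1$. Suppose that for $\ve<0$ the operator $P_\ve$ has an eigenfunction of the form $v_\ve(r)e^{\pm i\ell\theta}$, whose eigenvalue $E_\ve<0$ tends to $0$ as $\ve\uparrow0$. Then $P_0$ has a resonant state $\psi(r)e^{i\ell\theta}$ at zero, with $\psi(r)=r^{-\ell}$ for $r\ge1$. For small $\ve>0$, $P_\ve$ has a resonance $\lambda_\ve$ in mode $\ell$, lying in the fourth quadrant, with the following asymptotics.
\begin{enumerate}
\item If $\ell\ge2$, then
\[
\lambda_\ve=\sqrt{\alpha_0\ve}+O\big(\ve^{3/2}(1+\delta_{\ell,2}|\log\ve|)\big),\qquad
\alpha_0=\frac{\int_0^1\dot V_0\psi^2\,r\,dr}{\int_0^\infty\psi^2\,r\,dr}>0.
\]
\item If $\ell=1$, then
\[
\lambda_\ve=\exp\Big(b+\tfrac12W_{-1}\big(2\ve\alpha_0e^{-2\re b}\big)\Big)(1+O(\ve)),
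\]
where $\alpha_0=\int_0^1\dot V_0\psi^2\,r\,dr>0$ and $b=\int_0^1\psi^2\,r\,dr+\log2-\gamma+i\pi/2$.
\end{enumerate}
\end{thm}

States with different angular factors $e^{\pm i\ell\theta}$ are linearly independent, so each such factor contributes a resonance when multiplicities are counted. For the circular well $\int_0^1\psi^2\,r\,dr=1/2$, which gives the values $\alpha_0=(\ell-1)/\ell$ for $\ell\ge2$ and $\alpha_0=1/2$ for $\ell=1$ found in \cite{cdg}.

\subsubsection{Earlier work and context}

The rate at which eigenvalues approach zero was studied by Klaus and Simon \cite{ks} and Holden \cite{ho}, and their passage to resonances in dimension three by Rauch \cite{ra}. The notion of persistence and both theorems above, including the formula with $W_{-1}$, are due to \cite{cdg}. Recently Noja and Raso Stoia \cite{nr} found the same dichotomy for a point interaction in a half-plane and outside a disk, where Krein's formula supplies a scalar equation.

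The only earlier proof of Theorems \ref{t:persist} and \ref{t:asymp} that we know is that of \cite{cdg}. It takes from \cite{cd} an expansion of the continued resolvent for each type of threshold singularity. In each case it then passes to a rank one determinant by the Birman--Schwinger principle, solves a model equation, and applies Rouch\'e's theorem. We use none of these steps, and we need the Lambert function only for the formula in which it appears. On the other hand, we rely on radial symmetry throughout, whereas the resolvent method also covers some nonradial potentials. We do not discuss the results of \cite{cdg} on the scattering phase.

Our reduction to a scalar equation is classical. Matching with Hankel functions is how \cite{cdg} treats the circular well. The Wronskian identity is of the kind used in effective range theory \cite{be}, and Dong, Hou, and Ma \cite{dhm} combine matching with Sturm--Liouville theory to prove Levinson's theorem in the plane. Rakityansky and Elander \cite{re} separate the logarithmic and analytic parts of the planar Jost function. What we add is the contraction argument of Lemma \ref{l:nonradial}, which gives existence, uniqueness, and continuity in all nonradial modes together. We also add Lemma \ref{l:sep}, which shows that a family of energy levels cannot switch between modes. That lemma is unnecessary if the mode is fixed in advance, as it is in the proofs of \cite{cdg}.

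\section{Preliminaries}

From now on a nonzero $\lambda$ is a point of the Riemann surface of the logarithm with $|\arg\lambda|\le2\pi$. The definition of resonance extends unchanged, and estimates as $\lambda\to0$ are uniform in $\arg\lambda$. We write $X\asymp Y$ if $|X/Y|$ is bounded above and below by positive constants.

\subsection{Hankel functions}

Put $L=\log\lambda-\log2+\gamma-i\pi/2$. We use the recurrence relations and small argument expansions \cite[\S\S10.6(i), 10.8]{dlmf}
\begin{gather}
\lambda H_\ell'(\lambda)=\lambda H_{\ell-1}(\lambda)-\ell H_\ell(\lambda)=\ell H_\ell(\lambda)-\lambda H_{\ell+1}(\lambda),\label{e:rec}\\
H_0(\lambda)=\tfrac{2i}\pi L\,(1+O(\lambda^2)),\qquad \lambda H_0'(\lambda)=\tfrac{2i}\pi(1+O(\lambda^2L)).\label{e:h0}
\end{gather}
For $\ell\ge0$ define
\[
h_\ell(\lambda)=\ell+\frac{\lambda H_\ell'(\lambda)}{H_\ell(\lambda)},\qquad h_\ell(0)=0,\qquad g_\ell(\lambda)=\frac{h_\ell(\lambda)}{\lambda^2}.
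\]

\begin{lem}\label{l:hankel}
For small $\lambda\ne0$, uniformly in $\ell\ge0$, we have $H_\ell(\lambda)\ne0$ and $|h_\ell(\lambda)|\le1$. As $\lambda\to0$,
\[
h_0=\frac{1+O(\lambda^2L)}L,\qquad g_1=-L\,(1+O(\lambda^2L)),\qquad
g_\ell=\frac1{2\ell-2}+O\big(|\lambda|^2(1+\delta_{\ell,2}|L|)\big)\quad(\ell\ge2).
\]
In particular, each $h_\ell$ is continuous at $0$.
\end{lem}

\begin{proof}
By \eqref{e:rec}, $2\ell-h_\ell=\lambda H_{\ell+1}/H_\ell$ and $h_{\ell+1}=\lambda H_\ell/H_{\ell+1}$. So if $H_\ell\ne0$ and $h_\ell\ne2\ell$, then $H_{\ell+1}\ne0$ and
\begin{equation}\label{e:cf}
g_{\ell+1}=\frac1{2\ell-h_\ell}=\frac1{2\ell-\lambda^2g_\ell}.
\end{equation}
The formula for $h_0$ follows from \eqref{e:h0}, and it gives the one for $g_1=-1/h_0$. Take $|\lambda|\le1$ so small that $|h_0|,|h_1|\le1$. The remaining claims follow from \eqref{e:cf} by induction.
\end{proof}

\subsection{The Lambert function}

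We need only the following facts \cite[(4.20)]{w}. For $x>0$ the number $W=W_{-1}(x)$ satisfies
\begin{equation}\label{e:w}
We^W=x,\qquad\text{and}\qquad \re W\to-\infty,\quad\im W\to-\pi\quad\text{as }x\downarrow0.
\end{equation}

\subsection{Regular solutions and resonances}\label{s:reg}

For $\ell\ge0$ and $z\in\mathbb C$, the equation $(P_\ve-z)(\varphi(r)e^{\pm i\ell\theta})=0$ reads
\begin{equation}\label{e:ode}
(r\varphi')'=(\ell^2r^{-2}+q)\,r\varphi,\qquad q=V_\ve-z.
\end{equation}
It is solved by $\varphi=r^\ell f$ if $f=1+Kf$, where
\[
Kf(r)=\int_0^rs^{-2\ell-1}\int_0^st^{2\ell+1}q(t)f(t)\,dt\,ds.
\]
By induction, $|K^n1(r)|\le\frac1{n!}\big(\frac{\|q\|_\infty r^2}{4\ell+4}\big)^n$. Hence $f=\sum_{n\ge0}K^n1$ converges, and for every $R$ it is an entire function of $q\in L^\infty$ with values in $C^1[0,R]$. The resulting \emph{regular solution} $\varphi=\varphi_\ell(r;z,\ve)$ is therefore holomorphic in $z$, smooth in $(z,\ve)$, and real when $z$ is real.

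By reduction of order, any solution of \eqref{e:ode} independent of $\varphi$ is unbounded at $r=0$. So every Fourier component of a solution of $(P_\ve-z)u=0$ is a multiple of one of the solutions $\varphi_\ell e^{\pm i\ell\theta}$. Since $V_\ve=0$ for $r>1$, comparing Cauchy data at $r=1$ shows that a small $\lambda$, possibly zero, is a resonance in mode $\ell$ if and only if
\begin{equation}\label{e:D}
D_\ell(\lambda,\ve):=\varphi'(1)+(\ell-h_\ell(\lambda))\varphi(1)=0,\qquad\text{where }\varphi=\varphi_\ell(\,\cdot\,;\lambda^2,\ve).
\end{equation}
Call $\ell$ \emph{critical} if $D_\ell(0,0)=0$, that is, if $0$ is a resonance of $P_0$ in mode $\ell$.

\begin{lem}\label{l:crit}
Only finitely many modes are critical. If $\lambda$ and $\ve$ are small enough, then $\lambda$ is not a resonance of $P_\ve$ in any other mode.
\end{lem}

\begin{proof}
For bounded $q$, the series gives $f=1+O(1/\ell)$ on $[0,1]$, and so $f'(1)=\int_0^1t^{2\ell+1}qf\,dt=O(1/\ell)$. Thus $D_\ell=f'(1)+(2\ell-h_\ell)f(1)=2\ell+O(1)$, uniformly for small $\lambda$ and $\ve$. This disposes of all large $\ell$. For each of the finitely many other noncritical modes, use the continuity of $D_\ell$ at $(0,0)$.
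\end{proof}

\begin{lem}\label{l:real}
If $0<\arg\lambda<\pi$, then $\lambda$ is a resonance in mode $\ell$ if and only if $\lambda^2$ is an eigenvalue in that mode, and this forces $\arg\lambda=\pi/2$. There are no resonances with $\arg\lambda=0$.
\end{lem}

\begin{proof}
In the first case $H_\ell(\lambda r)$ decays exponentially and $J_\ell(\lambda r)$ grows exponentially, so $\varphi e^{i\ell\theta}$ is outgoing exactly when it is in $L^2$. Then $\lambda^2$ is real because $P_\ve$ is self-adjoint. In the second case $\varphi$ is real, while the real and imaginary parts of $H_\ell(\lambda r)$ are linearly independent.
\end{proof}

The last argument also applies when $\arg\lambda=-\pi/2$, where $H_\ell(\lambda r)$ is a multiple of $(-1)^\ell K_\ell(|\lambda|r)+i\pi I_\ell(|\lambda|r)$. So it does not matter whether that ray is included in the definition of persistence.

\section{Eigenvalues and resonances near zero}

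\subsection{The scalar equation}

For a critical mode $\ell$, let $\psi$ be the multiple of $\varphi_\ell(\,\cdot\,;0,0)$ which equals $r^{-\ell}$ for $r\ge1$, and set
\[
A_0=\int_0^1\dot V_0\psi^2\,r\,dr,\qquad B_0=\int_0^1\psi^2\,r\,dr.
\]
Both numbers are positive, since $\psi$ is real and its zeros are isolated.

\begin{lem}\label{l:eq}
Let $\ell$ be critical. For small $\lambda$ and $\ve$, $\lambda$ is a resonance of $P_\ve$ in mode $\ell$ if and only if
\begin{equation}\label{e:main}
\ve A(\lambda^2,\ve)=\lambda^2B(\lambda^2,\ve)+h_\ell(\lambda).
\end{equation}
Here $A(z,\ve)$ and $B(z,\ve)$ are smooth near $(0,0)$, holomorphic in $z$, and real for real $z$, with $A(0,0)=A_0$ and $B(0,0)=B_0$.
\end{lem}

\begin{proof}
Near $(z,\ve)=(0,0)$ we have $\varphi(1)\ne0$. Put $v=\varphi/\varphi(1)$, so that $v=\psi$ at $(0,0)$. By \eqref{e:ode},
\[
\big(r(v'\psi-v\psi')\big)'=(V_\ve-V_0-z)\,v\psi\,r.
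\]
Integrating over $(0,1)$, and using $v(1)=\psi(1)=1$ and $\psi'(1)=-\ell$, we get $v'(1)+\ell=\ve A-zB$, where
\[
A=\int_0^1\frac{V_\ve-V_0}\ve\,v\psi\,r\,dr,\qquad B=\int_0^1v\psi\,r\,dr.
\]
The quotient $(V_\ve-V_0)/\ve$ extends smoothly to $\ve=0$, with value $\dot V_0$. Finally, \eqref{e:D} says that $v'(1)+\ell=h_\ell(\lambda)$.
\end{proof}

Note that $\lambda=0$ does not solve \eqref{e:main} for small $\ve\ne0$. We begin with the radial mode.

\begin{lem}\label{l:radial}
If $\lambda$ and $\ve>0$ are small enough, then $\lambda$ is not a resonance of $P_\ve$ in mode $0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:crit} we may assume that mode $0$ is critical. By Lemma \ref{l:hankel}, equation \eqref{e:main} gives $\ve A_0\log|\lambda|=1+o(1)$ as $(\lambda,\ve)\to(0,0)$. Hence $\ve<0$.
\end{proof}

The next lemma treats all the other modes.

\begin{lem}\label{l:nonradial}
Let $\ell\ge1$ be critical. There are $\eta,\ve_0>0$ such that, for $0<|\ve|<\ve_0$, $P_\ve$ has exactly one resonance $\lambda_\ve$ in mode $\ell$ with
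\[
0<|\lambda_\ve|\le\eta,\qquad-\pi/4\le\arg\lambda_\ve\le3\pi/4.
\]
With $\lambda_0=0$, the map $\ve\mapsto\lambda_\ve$ is continuous. If $\ve<0$, then $\arg\lambda_\ve=\pi/2$. If $\ve>0$, then $\arg\lambda_\ve<0$, and $\arg\lambda_\ve\to0$ as $\ve\downarrow0$.
\end{lem}

\begin{proof}
Write \eqref{e:main} as
\begin{equation}\label{e:G}
\lambda^2=\ve G(\lambda,\ve),\qquad G=\frac A{B+g_\ell}.
\end{equation}
By Lemma \ref{l:hankel}, as $(\lambda,\ve)\to(0,0)$ the function $G$ has a positive limit if $\ell\ge2$, and $G=(A_0+o(1))/\log(1/|\lambda|)$ if $\ell=1$. In both cases $G$ is bounded and nonzero, and $\arg G\to0$. Choose $\eta$, $\ve_0$, and $C$ so that $0<|G|\le C$ and $|\arg G|\le1/2$ for $0<|\lambda|\le3\eta$ and $|\ve|<\ve_0$. Then decrease $\ve_0$ so that $C\ve_0\le\eta^2$.

Using principal logarithms, with $\im\log\ve\in\{0,\pi\}$, define
\[
\Phi_\ve(\tau)=\tfrac12\log\ve+\tfrac12F(\tau),\qquad F(\tau)=\log G(e^\tau,\ve).
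\]
By our choices, $\Phi_\ve$ maps the closed half-strip
\[
S=\{\tau:\re\tau\le\log\eta,\ -\pi/4\le\im\tau\le3\pi/4\}
\]
into itself. For $\lambda=e^\tau$ with $\tau\in S$, equation \eqref{e:G} says that $\tau-\Phi_\ve(\tau)\in\pi i\mathbb Z$. Since $|\im(\tau-\Phi_\ve(\tau))|\le3\pi/4+1/4<\pi$, this is the same as $\tau=\Phi_\ve(\tau)$.

On the closed unit disk about any $\tau\in S$, the function $F$ is holomorphic and $|\im F|\le1/2$. Its Taylor series gives the standard formula
\[
F'(\tau)=\frac i\pi\int_0^{2\pi}\im F(\tau+e^{it})\,e^{-it}\,dt,
\]
so $|\Phi_\ve'|\le1/2$ on $S$. As $S$ is convex, $\Phi_\ve$ is a contraction, and it has a unique fixed point $\tau_\ve=\log\lambda_\ve$.

Continuity at $\ve\ne0$ follows from $|\tau_{\ve'}-\tau_\ve|\le2|\Phi_{\ve'}(\tau_\ve)-\Phi_\ve(\tau_\ve)|$, and continuity at $0$ follows from $|\lambda_\ve|^2\le C|\ve|$. The last assertions follow from $2\arg\lambda_\ve=\arg\ve+\arg G$ and Lemma \ref{l:real}.
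\end{proof}

It remains to check that eigenvalues in different modes do not cross near zero. The reason is that a logarithm first enters $h_\ell$ at order $\lambda^{2\ell}$.

\begin{lem}\label{l:sep}
If $E<0$ and $\ve<0$ are small enough, then $E$ is an eigenvalue of $P_\ve$ in at most one mode.
\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{l:crit}, there is a sequence $(E,\ve)\to(0,0)$ along which $\lambda=i|E|^{1/2}$ solves \eqref{e:main} in two fixed critical modes $\ell<m$. By Lemma \ref{l:hankel}, that equation gives $\ve\asymp1/L$ in mode $0$, $\ve\asymp EL$ in mode $1$, and $\ve\asymp E$ in all higher modes. Hence $\ell\ge2$ and $\ve\asymp E$.

Define rational functions by $R_1=0$ and $R_{k+1}(z)=1/(2k-zR_k(z))$. By \eqref{e:cf}, at $z=\lambda^2$,
\[
g_{k+1}-R_{k+1}=z\,(g_k-R_k)\,g_{k+1}R_{k+1}.
\]
Since $g_1\asymp L$, induction gives $g_k-R_k\asymp z^{k-1}L$. For $k\in\{\ell,m\}$, with $A$ and $B$ taken from mode $k$, consider the smooth real function
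\[
T_k(z,\ve)=z\,(B(z,\ve)+R_k(z))-\ve A(z,\ve).
\]
We have $\partial_zT_k(0,0)>0$, so near the origin $T_k$ vanishes on a smooth curve $z=\zeta_k(\ve)$. Along our sequence, the mean value theorem and \eqref{e:main} give
\[
E-\zeta_k(\ve)\asymp T_k(E,\ve)=E\,(R_k(E)-g_k(\lambda))\asymp\ve^k\log|\ve|.
\]
Therefore $\zeta_\ell-\zeta_m\asymp\ve^\ell\log|\ve|$ along the sequence. This is impossible: by Taylor's theorem, a smooth function which is $o(\ve^{\ell-1})$ along a sequence tending to $0$ is $O(\ve^\ell)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:persist}]
By Lemmas \ref{l:crit} and \ref{l:sep}, for small $\ve<0$ the eigenvalue $E_\ve$ belongs to exactly one mode $\ell$, and this mode is critical. The finitely many sets $\{\ve:D_\ell(i|E_\ve|^{1/2},\ve)=0\}$ are thus disjoint and relatively closed, and they cover an interval $(-\ve_1,0)$. So $\ell$ does not depend on $\ve$.

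Suppose $\ell\ge1$. The uniqueness in Lemma \ref{l:nonradial} gives $\lambda_\ve^2=E_\ve$ for small $\ve<0$. The functions $u_\ve=\varphi_\ell(r;\lambda_\ve^2,\ve)e^{i\ell\theta}$ are resonant states for all small $\ve$, including $\ve=0$, and they are continuous in $\ve$ by Section \ref{s:reg}. This is case (1).

Suppose $\ell=0$, and assume that a family $(\lambda_\ve,u_\ve)$ makes $E_\ve$ persist. Then $u_\ve$ is radial for small $\ve<0$. By continuity $\lambda_0=0$ and $u_0$ is radial. Since $u_0\not\equiv0$, the angular average of $u_\ve$ is nonzero for small $\ve>0$. Hence $\lambda_\ve$ is a resonance in mode $0$, contrary to Lemma \ref{l:radial}. This is case (2).

Finally, if some $\ell\ge1$ is critical, then Lemma \ref{l:nonradial} provides a family $\lambda_\ve^2$ of the first kind. If none is, then Lemmas \ref{l:crit} and \ref{l:radial} exclude all small resonances for small $\ve>0$.
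\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asymp}]
The mode $\ell$ is critical by Lemma \ref{l:crit}. Let $\ve>0$, and let $\lambda=\lambda_\ve$ be given by Lemma \ref{l:nonradial}. It lies in the fourth quadrant and $\lambda^2=O(\ve)$, so $A=A_0+O(\ve)$ and $B=B_0+O(\ve)$.

If $\ell\ge2$, then $\lambda^2\asymp\ve$ and $B_0+1/(2\ell-2)=\int_0^\infty\psi^2\,r\,dr$. Thus \eqref{e:G} and Lemma \ref{l:hankel} give
\[
\lambda^2=\alpha_0\ve+O\big(\ve^2(1+\delta_{\ell,2}|\log\ve|)\big),
\]
and (1) follows by taking square roots.

If $\ell=1$, then $\lambda^2L\asymp\ve$ and $B_0-L=b-\log\lambda$, so the same two facts give
\[
\lambda^2(b-\log\lambda)=\alpha_0\ve\,(1+O(\ve)).
\]
Put $w=2(\log\lambda-b)$, $x=2\ve\alpha_0e^{-2\re b}$, and $W=W_{-1}(x)$. As $\im b=\pi/2$, the last equation becomes $we^w=We^W(1+O(\ve))$. Like $W$ in \eqref{e:w}, $w$ has real part tending to $-\infty$ and imaginary part tending to $-\pi$. Taking principal logarithms, we obtain
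\[
w-W+\log(-w)-\log(-W)=O(\ve),
\]
with no multiple of $2\pi i$, because the imaginary part of the left side tends to $0$. Once both real parts are below $-2$, we have $|\log(-w)-\log(-W)|\le|w-W|/2$. Hence $w=W+O(\ve)$, and $\lambda=e^{b+w/2}$ has the form stated in (2).
\end{proof}

\end{document}
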